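\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\complex}{\mathbf C}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathbb T}
\newcommand{\ux}{\mathbf x}
\newcommand{\uy}{\mathbf y}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title{On Wronskian combinants and Abel's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{\small
{\sc Abstract.}
Abdesselam and Chipalkatti proved that a sequence of binary forms
consists of the Wronskian combinants of $r$ independent $d$-ics exactly
when a certain differential equation of order $r$ is satisfied by $r$
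independent $d$-ics. We give a short proof, which compares the two
highest coefficients of two differential operators. Their imbedding
theorem for the Grassmannian follows, since taking the kernel of the
operator inverts the map. We also obtain an explicit denominator in
their formula for an arbitrary combinant.}

\bigskip

\parbox{12cm}{\small
Mathematics Subject Classification (2020):\, 13A50, 14M15. \\
Keywords: binary forms, combinant, transvectant, Wronskian,
Abel's identity, Grassmannian.}

\bigskip

\section{Introduction}
This note simplifies the proofs of the main theorems of Abdesselam and
Chipalkatti~\cite{AC}, which for two forms go back to
Chipalkatti~\cite{CBez}. We first collect the classical facts that will
be used. The results, and their relation to earlier work, are described
in~\S\ref{results}. All references to~\cite{AC} are to the arXiv text
of July 2005.

\subsection{Preliminaries}
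Fix integers $1 \le r \le d$, and let $m = r(d-r)$. We write
$[n]_p = n(n-1)\cdots(n-p+1)$, with $[n]_0=1$.

Let $S_n$ be the space of complex forms of order $n$ in
$\ux=(x_1,x_2)$. The substitution $\ux=(t,1)$ identifies it with the
space of polynomials in $t$ of degree at most $n$. Primes, the
superscripts in $F^{(j)}$, and the operator $\partial$ all refer to
differentiation in $t$. The powers $(t+a)^n$ span $S_n$, so a
multilinear identity need only be checked on such powers.

For $H \in S_n$, $F \in S_e$ and $0 \le p \le \min\{n,e\}$, the
transvectant is
\begin{equation}
(H,F)_p = \frac{1}{[n]_p \, [e]_p} \sum_{i=0}^p (-1)^i \binom{p}{i}
\frac{\partial^{\,p} H}{\partial x_1^{p-i} \, \partial x_2^i} \;
\frac{\partial^{\,p} F}{\partial x_1^i \, \partial x_2^{p-i}} \, .
\label{trans} \end{equation}
For larger $p$ it is taken to be zero.

\subsection{Wronskians} \label{wronskians}
We use the ordinary Wronskian
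$\Wr(F_1,\dots,F_s) = \det (F_i^{(j-1)})$. It is nonzero for linearly
independent polynomials. Indeed, after a change of basis the $F_i$ are
monic of distinct degrees $n_i$, and then its leading coefficient is
$\det([n_i]_{j-1}) = \prod_{i<j}(n_j-n_i)$.

\begin{Lemma} \sl
If an operator $p_0 + p_1 \partial + \dots + p_{s-1} \partial^{s-1}$
with coefficients in $\complex[t]$ annihilates $s$ linearly independent
polynomials, then all the $p_j$ are zero.
\label{order} \end{Lemma}
\demo The vector $(p_j)$ lies in the kernel of their Wronskian matrix,
which is invertible over $\complex(t)$. \qed

\smallskip

For $s \le d+1$, removing common factors from the rows and columns
leaves a Vandermonde determinant, and gives
\begin{equation}
\Wr\bigl((t+a_1)^d,\dots,(t+a_s)^d\bigr) =
\kappa_s \prod_{i<j}(a_j-a_i) \prod_i (t+a_i)^{d-s+1},
\label{vandermonde} \end{equation}
where $\kappa_s = (-1)^{\binom{s}{2}} \prod_{j=0}^{s-1} [d]_j \neq 0$.

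\subsection{Polarization}
For $H \in S_n$, $p \le n$ and $\uy=(y_1,y_2)$, let
\[ H^{\langle p \rangle} = \frac{1}{[n]_p}
\Bigl(y_1 \frac{\partial}{\partial x_1} +
y_2 \frac{\partial}{\partial x_2}\Bigr)^p H. \]
If also $p \le d$, then~(\ref{trans}) with $F=(x_1+b\,x_2)^d$ reads
\begin{equation}
(H,(t+b)^d)_p =
(t+b)^{d-p} \, H^{\langle p \rangle} \big|_{\uy=(b,-1)}.
\label{power} \end{equation}
We will quote the classical Gordan series \cite[\S 52]{GrYo}: for
$P \in S_m$ and $G \in S_r$,
\begin{equation}
P(\ux) \, G(\uy) = \sum_{q=0}^{\min\{m,r\}} c_q \,
(x_1y_2-x_2y_1)^q \, [(P,G)_q]^{\langle r-q \rangle},
\label{gordan} \end{equation}
where $c_q = \binom{m}{q}\binom{r}{q} \big/ \binom{m+r-q+1}{q}$.
It enters only because the Wronskian combinants are defined through
its terms.

\subsection{A summary of results} \label{results}
In~\cite{AC} a differential operator $\psi_E$ is attached to each
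sequence of forms $E=(E_0,E_2,\dots,E_r)$ of suitable orders. When $E$
is the sequence $C$ of Wronskian combinants of $A_1,\dots,A_r$, this
operator annihilates the $A_i$. We prove the three theorems of that
paper.
\begin{itemize}
\item
If the $A_i$ are independent and $\psi_E$ annihilates them, then $E$ is
a constant multiple of $C$ (Theorem~\ref{main}). This is the main
result.
\item
The sequence $C$ imbeds the Grassmannian $G(r,S_d)$ in a projective
space, and the image is a determinantal locus (Theorem~\ref{imbedding}).
\item
Any combinant, multiplied by a power of $C_0$, is a transvectant
expression in $C$ (Theorem~\ref{formula}). Here we give an explicit
exponent.
\end{itemize}

The only earlier proof of the first statement that we know for general
$r$ is in \cite[\S\S 4--5]{AC}. It establishes three families of
identities between Wronskians and transvectants, using symbolic calculus
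and Schur polynomials, and then descends through the Wronskians of
subsets of the $A_i$. We need neither the identities nor the descent.
The operator $C_0 \, \psi_E - E_0 \, \psi_C$ has more independent
solutions than its order allows, so it vanishes, and its coefficient of
$\partial^{r-1}$ says that $E_0/C_0$ is constant.

The ingredients are old. The principle is that of Abel's identity, by
which the two highest coefficients of an operator determine the Wronskian
of its solutions up to a constant. It is used for spaces of polynomials
in \cite[\S 2]{Purbhoo}, and the coefficients of the operator serve as
coordinates on Schubert cells in \cite[\S 2.2.5]{KP}. The one-variable
formula for transvectants is classical (see \cite[Ch.~5]{Olver}). So is
the passage from the homogeneous Wronskian of~\cite{AC} to the ordinary
one, which McDaniel~\cite{McD} traces to Pasch. Our contribution is to
observe that these facts suffice.

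\section{The Wronskian combinants}
The definitions and the lemma in this section come from
\cite[\S 2]{AC}. We include the proof, in our notation, so that nothing
from that paper is assumed.

\subsection{}
Let
\[ \N = \{q: 0 \le q \le \min\{m,r\}, \; q \neq 1\}, \qquad
U = \bigoplus_{q \in \N} S_{m+r-2q}. \]
If $r<d$, then $\N=\{0,2,\dots,r\}$. For $E=(E_q) \in U$ and
$F \in S_d$, put
\[ \psi_E(F) = \sum_{q \in \N} (E_q,F)_{r-q}. \]
Since $q \le m$, the order of $E_q$ is at least $r-q$. Thus each of
these transvectants is in the range of~(\ref{trans}).

Given linear forms $\ell_1,\dots,\ell_r$, write $G = \prod_i \ell_i$ and
$\Delta = \prod_{i<j} (\ell_i,\ell_j)_1$, and let
\begin{equation}
C_q(\ell_1^d,\dots,\ell_r^d) = (-1)^q \, c_q \, \Delta \, (G^{d-r},G)_q.
\label{defC} \end{equation}
The right side is alternating in the $\ell_i$, and homogeneous of degree
$d$ in each of them. Hence $C_q$ extends uniquely to an alternating
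multilinear function of $A_1,\dots,A_r \in S_d$. The {\sl Wronskian
combinants} of the $A_i$ are the components of
$C = (C_q)_{q \in \N} \in U$.

\subsection{}
The name is explained by the following formulae.
\begin{Lemma} \sl
For $A_1,\dots,A_r,F \in S_d$,
\[ \Wr(A_1,\dots,A_r) = \kappa_r \, C_0, \qquad
\Wr(A_1,\dots,A_r,F) = \kappa_{r+1} \, \psi_C(F). \]
In particular $\psi_C(A_i)=0$ for all $i$, and $C_0 \neq 0$ if the $A_i$
are linearly independent.
\label{expansion} \end{Lemma}
\demo We may take $A_i=(t+a_i)^d$ and $F=(t+b)^d$, so that
$\Delta = \prod_{i<j}(a_j-a_i)$. The first formula
is~(\ref{vandermonde}). In~(\ref{gordan}) put $P=G^{d-r}$, $\ux=(t,1)$
and $\uy=(b,-1)$. Then $x_1y_2-x_2y_1=-(t+b)$. There is no contribution
from $q=1$, because $G^{d-r}$ and $G$ have zero Jacobian. Multiplying by
$\Delta \, (t+b)^{d-r}$ and using~(\ref{power}), we get
\[ \Delta \, G^{d-r} \, (t+b)^{d-r} \prod_i (b-a_i) =
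\sum_{q \in \N} (C_q,F)_{r-q}. \]
By~(\ref{vandermonde}), the left side is
$\Wr(A_1,\dots,A_r,F)/\kappa_{r+1}$. \qed

\section{Transvectants as differential operators}
\subsection{}
The following is the characterization theorem \cite[Theorem 4.1]{AC}.
Its converse is contained in Lemma~\ref{expansion}.

\begin{Theorem} \sl
Let $A_1,\dots,A_r \in S_d$ be linearly independent, with Wronskian
combinants $C$. If $E \in U$ is nonzero and $\psi_E(A_i)=0$ for all $i$,
then $E = k \, C$ for a nonzero constant $k$.
\label{main} \end{Theorem}

\subsection{}
We only have to see what a transvectant looks like in the variable $t$.

\begin{Proposition} \sl
For $H \in S_n$, $F \in S_d$ and $0 \le p \le \min\{n,d\}$,
\[ (H,F)_p = \sum_{j=0}^p
\frac{(-1)^j \binom{p}{j}}{[n]_{p-j} \, [d]_j} \; H^{(p-j)} \, F^{(j)}. \]
\label{affine} \end{Proposition}
\demo Take $H=(t+a)^n$ and $F=(t+b)^d$. Both sides are then equal to
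$(b-a)^p \, (t+a)^{n-p} \, (t+b)^{d-p}$, the left by~(\ref{power}), and
the right by the binomial expansion of $((t+b)-(t+a))^p$. \qed

\medskip

By means of this formula we regard $\psi_E$ as a differential operator
with coefficients in $\complex[t]$, depending linearly on $E$. The summand
indexed by $q$ has order at most $r-q$, and $1 \notin \N$. Hence
\begin{equation}
\psi_E = u \, E_0 \, \partial^r + v \, E_0' \, \partial^{r-1} +
(\text{terms of lower order}),
\label{top} \end{equation}
where $u,v$ are nonzero constants depending only on $r$ and $d$.
Moreover,
\begin{equation}
E \neq 0 \; \Longrightarrow \; \psi_E \neq 0.
\label{injective} \end{equation}
Indeed, if $q$ is the least index with $E_q \neq 0$, then the coefficient
of $\partial^{r-q}$ in $\psi_E$ is a nonzero multiple of $E_q$.

\medskip

\noindent {\sc Proof of Theorem~\ref{main}.}
By~(\ref{top}),
\[ C_0 \, \psi_E - E_0 \, \psi_C =
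v \, (C_0 E_0' - E_0 C_0') \, \partial^{r-1} +
(\text{terms of lower order}). \]
This operator annihilates $A_1,\dots,A_r$, so it is zero by
Lemma~\ref{order}. In particular $C_0E_0'=E_0C_0'$. Since $C_0 \neq 0$,
the quotient $E_0/C_0$ is a constant $k$. The same operator can now be
written as $C_0 \, \psi_{E-kC}$, and so $E = k\,C$ by~(\ref{injective}).
Finally $k \neq 0$, because $E \neq 0$. \qed

\begin{Remark} \rm
The hypothesis printed in~\cite{AC} is $E_1 \neq 0$, evidently a misprint
for $E_0 \neq 0$; we have used only $E \neq 0$. Also, that paper keeps
the indices $2 \le q \le r$ when $r=d$. In that case the corresponding
$C_q$ and $(E_q,F)_{r-q}$ vanish identically, and these indices have to
be omitted as above. Otherwise $E_0=C_0$, $E_2=1$ would be a
counterexample for $r=d=4$.
\end{Remark}

\section{The incomplete Pl{\"u}cker imbedding}
\subsection{}
Being alternating and multilinear, $C$ is a linear function of the
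Pl{\"u}cker coordinates of $\text{span}\{A_1,\dots,A_r\}$. It is nonzero
when the $A_i$ are independent, and so defines a morphism
$\pi: G(r,S_d) \lra \P \, U$. Let
\[ Z = \{ \, [E] \in \P \, U :
\text{rank} \, (\psi_E|_{S_d}) \le d-r+1 \, \}, \]
with its reduced structure. This is the zero locus of the minors of size
$d-r+2$ in a matrix of linear forms. The next theorem contains
\cite[Theorem 3.1 and \S 4.3]{AC}. Exhibiting the inverse makes the
tangent space calculation given there unnecessary.

\begin{Theorem} \sl
The Grassmannian is mapped isomorphically onto $Z$ by $\pi$.
\label{imbedding} \end{Theorem}
\demo For $[E] \in Z$, the kernel of $\psi_E$ in $S_d$ has dimension at
least $r$. By~(\ref{injective}) and Lemma~\ref{order} with $s=r+1$, the
dimension is exactly $r$. By Cramer's rule, the kernel of a matrix of
constant rank locally has a basis which is regular in the entries. Hence
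$[E] \mapsto \ker (\psi_E|_{S_d})$ is a morphism
$\sigma: Z \lra G(r,S_d)$. Lemma~\ref{expansion} shows that $\pi$ maps
into $Z$ and that $\sigma \circ \pi$ is the identity.
Theorem~\ref{main} shows that $\pi \circ \sigma$ is the identity. \qed

\subsection{}
Now let the $A_i$ have indeterminate coefficients. A combinant of degree
$\mu$ is a joint $SL_2$-covariant of the $A_i$ whose coefficients are
forms of degree $\mu$ in the Pl{\"u}cker coordinates, that is, in the
maximal minors of the coefficient matrix of the $A_i$. Let $\T$ be the
algebra generated from the $C_q$ by repeated transvection.

In \cite[Theorem 3.2]{AC} the next result is deduced from the imbedding,
with an unspecified exponent. We use instead the classical theorem that
every joint covariant of a system of generic binary forms lies in the
algebra generated from them by repeated transvection
(see \cite[Ch.~5]{Olver}).

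\begin{Theorem} \sl
If $Q$ is a combinant of degree $\mu$, then
$C_0^{\,\mu(d-r)} \, Q \in \T$.
\label{formula} \end{Theorem}
\demo Let $R$ be the $\complex$-algebra generated by the coefficients of
the $C_q$, and let $J$ be the matrix $(A_i^{(j)})$ with $1 \le i \le r$
and $0 \le j \le d$. Its first $r$ columns have determinant
$\kappa_r \, C_0$. The equations
\[ \partial^h \bigl(\psi_C(A_i)\bigr)=0, \qquad 0 \le h \le d-r, \]
can be written as $B \, J^{\mathsf T}=0$, where $B$ is a
$(d-r+1) \times (d+1)$ matrix over $R[t]$. By~(\ref{top}), the last
$d-r+1$ columns of $B$ form a triangular matrix with diagonal entries
$u \, C_0$. Over the field of rational functions in $t$ and the
coefficients of the $A_i$, the row spaces of $B$ and $J$ are therefore
annihilators of each other. Hence their complementary maximal minors are
proportional up to sign:
\[ \frac{J_I}{\kappa_r \, C_0} =
\pm \frac{B_{I^c}}{(u \, C_0)^{d-r+1}} \]
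for every set $I$ of $r$ columns. Thus $C_0^{\,d-r} J_I \in R[t]$.

By Taylor's formula, the coefficient matrix of the $A_i$ is $J$ times a
matrix over $\complex[t]$. So each Pl{\"u}cker coordinate is a
$\complex[t]$-linear combination of the $J_I$, and the covariant
$C_0^{\,\mu(d-r)} Q$ has its coefficients in $R$. Now $R$ is an
$SL_2$-equivariant quotient of the coordinate ring of $U$. By complete
reducibility, our covariant is the value at $E=C$ of a joint covariant of
generic forms $E_q$. It therefore lies in $\T$. \qed

\medskip

We do not claim that this exponent is the least possible. For $r=2$,
recursive formulae for the combinants of degree one are given
in~\cite{AC2}.

\end{document}
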